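\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\di}{\diamond}
\newcommand{\one}{\mathbf 1}
\newcommand{\CC}{\mathcal C}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CS}{\mathcal S}
\newcommand{\BB}{{\overline B}}
\newcommand{\NN}{{\overline N}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\Vect}{\mathrm{Vect}}
\DeclareMathOperator{\Hom}{Hom}
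\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\BiGal}{BiGal}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Comodule Categories and Antipodes of Hopf Algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which monoidal categories are categories of comodules over a
flat Hopf algebroid with noncommutative base. They are exactly the
Grothendieck monoidal categories whose unit is finitely presented and whose
objects are sums of images of nuclear morphisms. We assume neither a fibre
functor nor generation by objects with duals. The latter can fail badly,
since a comodule need not have any nonzero finitely generated subcomodule.

We then prove that every object of the Han--Schauenburg groupoid of biGalois
extensions is isomorphic, in that groupoid, to a Hopf algebroid with a
bijective antipode in the sense of B\"ohm and Szlach\'anyi. More precisely, a
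left flat Hopf algebroid has the same monoidal category of comodules as a
left flat Hopf algebroid with bijective antipode if and only if it is
faithfully flat on the right.

Both results are proved by constructing Hopf Galois extensions as free
products inside a monoidal category and passing to their Ehresmann
algebroids.
\end{abstract}
\maketitle

\section{Introduction}

A groupoid often matters only up to Morita equivalence, and one would like to
treat its quantum counterpart, a Hopf algebroid, in the same way. Han and
Schauenburg \cite{HS} have provided the framework for this. They construct a
groupoid whose objects are faithfully flat Hopf algebroids and whose
morphisms are biGalois extensions, and each morphism induces a monoidal
equivalence of comodule categories. Here a Hopf algebroid is a left
bialgebroid which, together with its coopposite, is Hopf in the sense of
\cite{S00}. It need not have an antipode. In this paper we answer two
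questions about this picture. Which monoidal categories occur? And does the
lack of an antipode persist up to equivalence?

For Hopf algebras, questions of the first kind are handled by Tannaka
duality, which rests on the fact that a comodule is the union of its finite
dimensional subcomodules. The published versions for Hopf algebroids likewise
start from objects with duals. Hayashi \cite{Hay} treats fusion categories,
Brugui\`eres, Lack and Virelizier \cite[Thm.~7.6]{BLV} finite tensor
categories, Ph\`ung H\^o Hai \cite{Hai} small rigid categories, and
Szlach\'anyi \cite{Sz} small additive monoidal categories with a fibre
functor to finitely generated projective modules. In the commutative case
Deligne's theorem \cite{De} was extended by Sch\"appi \cite{Sch} to
categories generated by objects with duals. The obstacle to going further is
that a comodule over a faithfully flat Hopf algebroid may receive no nonzero
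map at all from a comodule with a dual (Section~\ref{sec:sheaves}).

We therefore ask for finiteness of morphisms rather than of objects. A
morphism is nuclear if it can be written, on either side, as a coevaluation
followed by an evaluation. Our first main result, Theorem~\ref{thm:main},
says that \emph{a Grothendieck monoidal category is the comodule category of
a flat Hopf algebroid if and only if its unit is finitely presented and every
object is the sum of the images of nuclear morphisms}. Flatness refers to the
two left module structures, and there is no other hypothesis on the Hopf
algebroid.

The second question concerns the two competing notions of Hopf algebroid.
That of B\"ohm and Szlach\'anyi \cite{BS} includes a bijective antipode, and
it is strictly stronger \cite{KR}. Even an algebra of differential operators
can fail to have an antipode. This is why \cite{HS,HS2} take care to work
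without one. Antipodes have been found under additional symmetry assumptions,
for instance when left and right duals are monoidally isomorphic \cite{Sz},
or when an Ehresmann algebroid is stable under the flip \cite{DLZ}. Our
second main result, Theorem~\ref{thm:antipode}, needs no such assumption:
\emph{every object of the groupoid of \cite{HS} is connected by a biGalois
extension to a Hopf algebroid with bijective antipode}. The right faithful
flatness required of these objects is also necessary, even if one only asks
for an equivalence of comodule categories.

In Section~\ref{sec:nuclear} we prove the finiteness theorem for comodules
which replaces the classical one. It uses Chemla's reversal of comodule
structures, as presented in \cite{HS}. Nuclear morphisms in monoidal
categories go back to Higgs and Rowe \cite{HR}. The idea of letting them take
the place of objects with duals comes from the theory of rigid stable
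$\infty$-categories, see \cite{Ra}. A related rigidity property of commutative
geometric stacks is used by Stefanich \cite{St}.

Section~\ref{sec:splitting} contains the converse. We construct an algebra
which plays the role of a faithfully flat Hopf Galois extension, and take its
Ehresmann algebroid. Splitting epimorphisms by an algebra extension is an
idea of Deligne \cite{De}, and our universal constructions are modelled on
those of Cohn \cite{Co} and Bergman \cite{Be}. The main difficulty is to keep
the algebra flat, because we do not know that the category has enough flat
objects. We overcome it by showing that, after a first extension, nuclear
morphisms can be subdivided indefinitely.

Antipodes are constructed in Section~\ref{sec:antipodes}. The category of
Galois extensions has an autoequivalence which stands in for the missing
square of the antipode. A free product indexed by the integers, reminiscent
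of Takeuchi's free Hopf algebra \cite{Ta}, is a fixed point, and every fixed
point yields an antipode. Section~\ref{sec:examples} gives applications and
examples. The base algebras we construct are in general large and
noncommutative, even for symmetric categories.

\section{Preliminaries}

All algebras, categories and functors are linear over a field $k$. A functor
is called cocontinuous if it preserves colimits.

\subsection{Hopf algebroids}

We follow the conventions of \cite{HS}. Let $\CH$ be a left $B$-bialgebroid
with source $s$ and target $t$, and write $\BB=B^\op$. Then $\CH$ is a
$B$-coring for the bimodule structure $b\cdot h\cdot b'=s(b)t(b')h$. Tensor
products over $B$ formed with this structure are written $\di$.

\begin{defi}
The bialgebroid $\CH$ is a \emph{Hopf algebroid} if the maps
\begin{align*}
\lambda&\colon \CH\ot_\BB\CH\to\CH\di\CH,& h\ot h'&\mapsto h_{(1)}\ot h_{(2)}h',\\
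\mu&\colon \CH\ot_B\CH\to\CH\di\CH,& h\ot h'&\mapsto h_{(1)}h'\ot h_{(2)}
\end{align*}
are bijective. We call $\CH$ \emph{flat} if it is flat as a left $B$-module
and as a left $\BB$-module. We call it \emph{right faithfully flat} if it is
faithfully flat as a right $B$-module and as a right $\BB$-module.
\end{defi}

A flat Hopf algebroid is faithfully flat on the left, because the counit
splits $s$ and $t$. The right faithfully flat Hopf algebroids are flat
\cite[Prop.~2.5]{HS}. They are the objects of the groupoid of biGalois
extensions \cite[Thm.~4.23]{HS}.

\begin{defi}[\cite{BS}]
A \emph{bijective antipode} is an algebra anti-automorphism $S$ of $\CH$ such
that $S\circ t=s$ and, in $\CH\di\CH$,
\begin{align}
S^{-1}(h_{(2)})_{(1)}\ot S^{-1}(h_{(2)})_{(2)}h_{(1)}&=S^{-1}(h)\ot1,\label{eq:S1}\\
S(h_{(1)})_{(1)}h_{(2)}\ot S(h_{(1)})_{(2)}&=1\ot S(h).\label{eq:S2}
\end{align}
\end{defi}

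A flat Hopf algebroid with bijective antipode is right faithfully flat.
Indeed $S$ turns right multiplication by $t(b)$ into left multiplication by
$s(b)$, and $S^{-1}$ turns right multiplication by $s(b)$ into left
multiplication by $t(b)$.

A left comodule over the coring $\CH$ has a unique right $B$-action with
$\delta(xb)=x_{(-1)}s(b)\ot x_{(0)}$, and ${}^\CH\CM$ is monoidal under
$\ot_B$ with the codiagonal coaction. Likewise a right comodule is a
$\BB$-bimodule with $\delta(x\bar b)=x_{(0)}\ot x_{(1)}t(b)$, and
$\CM^\CH={}^{\CH^\cop}\CM$ is monoidal under $\ot_\BB$. If $\CH$ is flat, both
are Grothendieck categories, and their forgetful functors are exact and
cocontinuous \cite[\S18]{BW}.

We collect the results of \cite{HS} that we need. The first is due to Chemla.

\begin{prop}\label{prop:known}
Let $\CH$ be a flat Hopf algebroid.
\begin{enumerate}
\item \textup{\cite[3.10--3.13]{HS}} For every right comodule $X$ the map
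\[\psi\colon X\ot_\BB\CH\to X\di\CH,\qquad x\ot h\mapsto x_{(0)}\ot x_{(1)}h\]
is bijective. Write $\psi^{-1}(x\ot1)=x_{[0]}\ot x_{[-1]}$. Then
$x\mapsto x_{[-1]}\ot x_{[0]}$ is a left coaction on $X$, with bimodule
structure $bxb'=\bar b'x\bar b$. This \emph{reversal} is an isomorphism of
categories $\CM^\CH\to{}^\CH\CM$ which reverses the order of tensor products.
\item \textup{\cite[3.15]{HS}} For a right comodule $D$ and a left comodule
$X$ we have $D\Box^\CH X={}^{\co\CH}(D\ot_BX)$, where on the right $D$ has
the reverse coaction.
\item \textup{\cite[3.27]{HS}} Taking coinvariants is an equivalence
$\CM^\CH_\CH\to\CM_B$. If $\CH$ is faithfully flat as a right $B$-module, it
is also an equivalence ${}_\CH\CM^\CH\to{}_B\CM$.
\item \textup{\cite[4.7, 4.11--4.13]{HS}} Let $A$ be a right comodule algebra
with coinvariants $N$, faithfully flat on both sides over $N$ and over $\BB$.
Assume that
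\[A\ot_NA\to A\di\CH,\qquad p\ot q\mapsto p_{(0)}q\ot p_{(1)}\]
is bijective. Then $L(A,\CH)=(A\ot_\BB A)^{\co\CH}$ is a right faithfully
flat Hopf algebroid over $N$. Up to isomorphism it is the unique one for
which $A$ belongs to the class $\BiGal(L(A,\CH),\CH)$ of faithfully flat
biGalois extensions.
\end{enumerate}
\end{prop}

\subsection{Monoidal categories}\label{sec:moncat}

A \emph{Grothendieck monoidal category} is a Grothendieck abelian category
$\CC$ with a monoidal structure which is bilinear and cocontinuous in each
variable. We suppress associativity constraints and put
$\Gamma=\Hom(\one,-)$. The category with the reversed tensor product is
$\CC^\rev$. An object $F$ is called \emph{flat} if $-\ot F$ is exact.

For an algebra $A$ in $\CC$ with unit $\eta$, the module categories $\CC_A$,
${}_A\CC$ and ${}_A\CC_A$ are Grothendieck categories with exact cocontinuous
forgetful functors. The space $N=\Gamma A$ is a $k$-algebra acting on $A$ from
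both sides. So $A\ot_NV$ and $V\ot_NA$ are defined in $\CC$ for left,
respectively right, $N$-modules $V$, and cocontinuous functors commute with
these constructions.

We write an element of $\Gamma(X\ot Y)$ symbolically as $x\ot y$. A formula in
which such elements are nested or placed side by side, and adjacent factors
are multiplied, denotes the evident composite morphism. No formula of this
kind will exchange two tensor factors.

Let $U\colon\CC\to\Vect$ be exact and cocontinuous. The pairs $(Y,y)$ with
$y\in UY$ form a cofiltered category, because $U$ preserves finite limits. If
$G$ is a generator, every pair receives a morphism from a pair $(G^n,z)$, so
these form a small initial subcategory. Hence a contravariant functor of
$(Y,y)$ with values in a Grothendieck category has a colimit, which is
computed as a small filtered colimit. By the Yoneda lemma,
\begin{equation}\label{eq:yoneda}
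\colim_{(Y,y)}\Hom(Y,X)\cong UX,\qquad f\mapsto U(f)(y).
\end{equation}

\section{Nuclear morphisms of comodules}\label{sec:nuclear}

\subsection{Nuclear categories}

Let $\CC$ be a Grothendieck monoidal category.

\begin{defi}
A morphism $g\colon Y\to X$ is \emph{left nuclear} if
$g=(e\ot X)(Y\ot c)$ for some object $D$ and morphisms
$e\colon Y\ot D\to\one$ and $c\colon\one\to D\ot X$. It is \emph{right
nuclear} if $g=(X\ot e)(c\ot Y)$ for some $e\colon D\ot Y\to\one$ and
$c\colon\one\to X\ot D$. It is \emph{nuclear} if it is both.

The category $\CC$ is \emph{nuclear} if
\begin{itemize}
\item[(N1)] $\Gamma$ preserves filtered colimits, and
\item[(N2)] every object $X$ is the sum of the images of the nuclear
morphisms $Y\to X$.
\end{itemize}
\end{defi}

\begin{rem}\label{rem:ideal}
The identity of an object with a left and a right dual is nuclear. Left
nuclear morphisms are stable under finite direct sums and under composition
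with arbitrary morphisms on either side, and so are right nuclear morphisms.
Therefore it is enough to check (N2) for the two classes separately. If (N2)
holds, then $X$ is the directed union of the images of nuclear morphisms, and
also of the images of composites of two nuclear morphisms. If $\CC$ is
nuclear, so is $\CC^\rev$.
\end{rem}

By the adjoint functor theorem each $Y$ has a universal pairing
$\ev_Y\colon Y^\vee\ot Y\to\one$. The right nuclear morphisms $Y\to X$ are
those of the form $g_c=(X\ot\ev_Y)(c\ot Y)$ with $c\in\Gamma(X\ot Y^\vee)$.
The transpose of $g_c$ is
\begin{equation}\label{eq:transpose}
g_c^\vee=(\ev_X\ot Y^\vee)(X^\vee\ot c),
\end{equation}
so it is left nuclear.

\begin{lem}\label{lem:tor}
If $g\colon Y\to X$ is left nuclear and $i\colon M\to M'$ is a monomorphism,
then $M\ot g$ vanishes on the kernel of $i\ot Y$. In particular, the colimit
of a sequence of left nuclear morphisms is flat.
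\end{lem}

\begin{proof}
Let $K$ be that kernel. The composite $f\colon K\ot D\to M\ot Y\ot D\to M$
satisfies $if=0$, so $f=0$. The restriction of $M\ot g$ to $K$ is
$(f\ot X)(K\ot c)=0$. The last assertion follows because kernels commute with
filtered colimits.
\end{proof}

\subsection{A finiteness theorem}

\begin{thm}\label{thm:finiteness}
If $\CH$ is a flat Hopf algebroid, then ${}^\CH\CM$ and $\CM^\CH$ are nuclear.
\end{thm}

\begin{proof}
Coinvariants commute with filtered colimits, which gives (N1). We will show
that every element $x$ of a left comodule $X$ lies in the image of a left
nuclear morphism. This suffices: applied to $\CH^\cop$ it gives the same
statement for $\CM^\CH$, and reversal exchanges left and right nuclear
morphisms.

For a left comodule $Y$, consider the two maps of right comodules
\[\Hom_{B-}(Y,B)\di\CH\rightrightarrows\Hom_{B-}(Y,\CH)\di\CH\]
which send $\varphi\ot h$ to
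\[\bigl(z\mapsto z_{(-1)}\cdot\varphi(z_{(0)})\bigr)\ot h
\qquad\text{and}\qquad
\bigl(z\mapsto\varphi(z)\cdot h_{(1)}\bigr)\ot h_{(2)}.\]
By flatness their equalizer $Y^\circ$ is a right comodule. It is
contravariant in $Y$. For $z\in Y$ and $d=\sum\varphi_i\ot h_i\in Y^\circ$
put
\[\beta(z,d)=\sum\varphi_i(z)\cdot h_i,\qquad e(z,d)=\varepsilon(\beta(z,d)).\]
Then
\begin{equation}\label{eq:beta}
t\bigl(e(z_{(0)},d)\bigr)z_{(-1)}=\beta(z,d)=s\bigl(e(z,d_{(0)})\bigr)d_{(1)}.
\end{equation}
The first equality is obtained by applying $\varepsilon$ to the last factor
of the equation defining $Y^\circ$. The second is the counit axiom.

Give $Y^\circ$ the reverse left coaction. We claim that $e$ is a morphism
$Y\ot_BY^\circ\to B$ of left comodules. By \eqref{eq:beta} we have
$\beta(zb,d)=\beta(z,d)s(b)$ and $\beta(z,bd)=\beta(z,d)t(b)$. Since
$\varepsilon(hs(b))=\varepsilon(ht(b))$, the map $e$ is balanced. It is
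colinear because
\begin{align*}
t\bigl(e(z_{(0)},d_{[0]})\bigr)z_{(-1)}d_{[-1]}
&=s\bigl(e(z,d_{[0](0)})\bigr)d_{[0](1)}d_{[-1]}
=s\bigl(e(z,d)\bigr),
\end{align*}
where the first step uses \eqref{eq:beta} and the second uses
$\psi(d_{[0]}\ot d_{[-1]})=d\ot1$.

Now we take the colimit over all pairs $(Y,y)$ with $y\in Y$. Applying
\eqref{eq:yoneda} to a cofree comodule $\CH\di V$ gives
\[\colim_{(Y,y)}\Hom_{B-}(Y,V)\cong\CH\di V,\qquad
\varphi\mapsto y_{(-1)}\ot\varphi(y_{(0)}).\]
Under these isomorphisms for $V=B$ and $V=\CH$, the two maps above become
$\Delta\di\CH$ and $\CH\di\Delta$. Their equalizer is identified with $\CH$
by $\varepsilon\di\CH$. Filtered colimits are exact, so the maps $\beta(y,-)$
induce an isomorphism $\colim Y^\circ\cong\CH$ of right comodules. Hence
\[\colim_{(Y,y)}\,Y^\circ\Box^\CH X\cong\CH\Box^\CH X.\]
So there are a pair $(Y,y)$ and an element
$c=\sum d_j\ot x_j\in Y^\circ\Box^\CH X$ with
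$\sum\beta(y,d_j)\ot x_j=x_{(-1)}\ot x_{(0)}$. By
Proposition~\ref{prop:known}(2), $c$ defines a morphism
$B\to Y^\circ\ot_BX$. The left nuclear morphism given by $e$ and $c$ sends
$y$ to $\sum e(y,d_j)x_j=x$.
\end{proof}

\section{Splitting algebras}\label{sec:splitting}

In this section we recover a Hopf algebroid from a nuclear category. The
following notion describes the regular comodule algebra without reference to
a forgetful functor.

\begin{defi}
Let $\CC$ be a Grothendieck monoidal category. A morphism
$j\colon\one\to F$ is \emph{admissible} if $F$ is flat and $M\ot j$ is a
monomorphism for all $M$. An algebra is admissible if its unit is. A
\emph{splitting algebra} is an admissible algebra $A$ such that
$\Gamma\colon\CC_A\to\CM_{\Gamma A}$ is an equivalence.
\end{defi}

\begin{rem}\label{rem:under}
If $j$ is admissible, then $F/\one$ is flat by the snake lemma. An algebra $A$
is admissible if and only if $-\ot A$ is faithfully exact, because
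$M\ot\eta\ot A$ is always a split monomorphism.

On $\CC_A$ we have $\Gamma=\Hom_A(A,-)$. Thus an admissible algebra is
splitting if and only if $\Gamma$ is faithfully exact on $\CC_A$ and preserves
direct sums there. In particular, an admissible algebra which receives an
algebra map from a splitting algebra is itself splitting.
\end{rem}

\subsection{Free products}

\begin{lem}\label{lem:free}
Let $\CC$ be a Grothendieck monoidal category, and let
$j_i\colon\one\to F_i$, $i\in I$, be admissible morphisms.
\begin{enumerate}
\item There are an admissible algebra $A$ and morphisms $F_i\to A$ which send
$j_i$ to the unit.
\item If the $F_i$ are algebras with units $j_i$, then their coproduct $A$ in
the category of algebras is admissible, and each $F_i\to A$ is a
monomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the category of finite words in the alphabet $I$. A morphism is a
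weakly increasing map between the sets of positions which preserves letters.
In case (1) we only allow injective maps. Inserting units and multiplying
makes $w=i_1\cdots i_n\mapsto F_w=F_{i_1}\ot\cdots\ot F_{i_n}$ a functor, which
takes concatenation to tensor product. Since $\ot$ is cocontinuous,
$A=\colim F_w$ is an algebra. In case (2) it is the coproduct, because
multiplicative cocones correspond to families of algebra maps on the $F_i$.

Let $C_n$ be the colimit over words of length at most $n$, so that $C_0=\one$
and $A=\colim C_n$. Let $L_w\to F_w$ be the map from the colimit over the
proper subsets of the positions of $w$. Call $w$ reduced if it has no
surjective morphism to a shorter word.

We claim that $C_{n-1}\to C_n$ is a pushout of the direct sum of the maps
$L_w\to F_w$ for the reduced words of length $n$. Every morphism is a
surjection followed by an injection. So extending a cocone from length $n-1$
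to length $n$ means choosing, for each $w$ of length $n$, a map on $F_w$ which
is compatible with the proper injections into $w$ and the proper surjections
out of $w$. If $w$ is reduced, this only prescribes the map on $L_w$.
Otherwise, let $w\to\bar w$ collapse each run of equal letters. The map on
$F_w$ must be the one induced from $F_{\bar w}$. It satisfies all the
conditions, because $\bar w$ is shorter than $w$ and $w\to\bar w$ factors
through every surjection out of $w$. This proves the claim.

The cokernel of $L_w\to F_w$ is the flat object
$Z_w=(F_{i_1}/\one)\ot\cdots\ot(F_{i_n}/\one)$. We show by induction that
$M\ot L_w\to M\ot F_w$ is a monomorphism for all $M$. For $w=vi$, the object
$L_w$ is the pushout of $F_v\leftarrow L_v\to L_v\ot F_i$. So the first of
the sequences
\begin{gather*}
M\ot L_v\ot F_i\to M\ot L_w\to M\ot Z_v\to0,\\
0\to M\ot L_v\ot F_i\to M\ot F_w\to M\ot Z_v\ot F_i
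\end{gather*}
is exact. The second is exact by induction and flatness of $F_i$. The first
maps to the second by the identity on the left and by the monomorphism
$M\ot Z_v\ot j_i$ on the right. Hence the middle map is a monomorphism.

It follows that $C_{n-1}\to C_n$ has a flat cokernel and remains a
monomorphism under every $M\ot-$. Thus all $C_n$ are flat and $A$ is
admissible. Finally $F_i$ embeds in $C_1$.
\end{proof}

\subsection{Existence of splitting algebras}

For the rest of Section~\ref{sec:splitting}, $\CC$ is a nuclear category with
a generator $G$.

\begin{lem}\label{lem:A0}
There is an admissible algebra $A_0$ such that $\Gamma$ is exact on
$\CC_{A_0}$.
\end{lem}

\begin{proof}
Let $p\colon X_0\to\one$ be an epimorphism. By (N1), a directed family of
subobjects with union $\one$ contains $\one$. So by Remark~\ref{rem:ideal} we
can choose nuclear morphisms $\cdots\to X_2\to X_1\to X_0$ such that all
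composites $p_n\colon X_n\to\one$ are epimorphisms. Put
$F_p=\colim X_n^\vee$. This object is flat by \eqref{eq:transpose} and
Lemma~\ref{lem:tor}.

The maps $p_n^\vee\colon\one\to X_n^\vee$ induce $j_p\colon\one\to F_p$. Let
$K\subset M$ be the kernel of $M\ot p_n^\vee$. Since
$p_n=\ev(p_n^\vee\ot X_n)$, the composite $K\ot X_n\to K\to M$ vanishes. Its
first map $K\ot p_n$ is an epimorphism, so $K=0$. Hence $j_p$ is admissible.
If $X_1\to X_0$ is $g_c$, then $(p\ot X_1^\vee)c=p_1^\vee$. Therefore $j_p$
lifts along $p\ot F_p$ to an element of $\Gamma(X_0\ot F_p)$.

Let $A_0$ be given by Lemma~\ref{lem:free}(1), applied to the $j_p$ for all
epimorphisms $p\colon G^n\to\one$. By (N1), for every epimorphism $X\to\one$
one of these $p$ factors through it. So $\eta$ lifts to $\Gamma(X\ot A_0)$.
Now let $M\to M'$ be an epimorphism in $\CC_{A_0}$ and $z\in\Gamma M'$, and
let $X\to\one$ be the pullback along $z$. The module map $X\ot A_0\to M$ sends
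a lift of $\eta$ to a lift of $z$.
\end{proof}

We fix such an algebra $A_0$. The next lemma replaces an arbitrary pairing by
a pairing of flat modules.

\begin{lem}\label{lem:pairing}
Let $g\colon Y\to Z$ be nuclear and let $e\colon D\ot Z\to\one$ be a morphism.
There are a right $A_0$-module $P$, a left $A_0$-module $Q$, a bimodule map
$\pi\colon Q\ot P\to A_0$, and morphisms $u\colon D\to Q$ and
$v\colon Y\to P$, such that $P$ is flat in $\CC$, the functor $-\ot_{A_0}Q$ is
exact, and
\[\pi(u\ot v)=\eta\, e\,(D\ot g).\]
\end{lem}

\begin{proof}
Let $\CJ$ be the class of morphisms in $\CC_{A_0}$ which factor through
$f\ot A_0$ for some nuclear morphism $f$. We first show that every member of
$\CJ$ is a composite of two members of $\CJ$. It is enough to treat
$f\ot A_0$ itself. Write $f\colon X'\to X$ as $(e'\ot X)(X'\ot c)$ with
$c\in\Gamma(D'\ot X)$. The functor $\Gamma(D'\ot-\ot A_0)$ preserves
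epimorphisms and filtered colimits. By Remark~\ref{rem:ideal} there is
therefore a composite $f_1f_2\colon X''\to X$ of two nuclear morphisms such
that $c\ot\eta$ lifts to an element of $\Gamma(D'\ot X''\ot A_0)$. Contracting
this element with $e'$ gives a morphism $X'\to X''\ot A_0$ which lifts
$f\ot\eta$. So $f\ot A_0$ factors through $(f_1\ot A_0)(f_2\ot A_0)$, as
required.

Start with $\phi_0=g\ot A_0\colon M_0\to N_0$. Inductively we can write
$\phi_n\colon M_n\to N_n$ as a composite of three members of $\CJ$,
\[M_n\xrightarrow{a_n}M_{n+1}\xrightarrow{\phi_{n+1}}N_{n+1}
\xrightarrow{b_n}N_n .\]
For a right $A_0$-module $M$, let $M^\dagger$ be the left $A_0$-module with a
universal bimodule map $M^\dagger\ot M\to A_0$. It exists by the adjoint
functor theorem. Put
\[P=\colim(M_n,a_n),\qquad Q=\colim(N_n^\dagger,b_n^\dagger).\]
The pairings $N_n^\dagger\ot M_n\to A_0$ induced by the $\phi_n$ are
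compatible and define $\pi$. Let $v$ be the map $Y\to M_0\to P$. Let $u$ be
the map $D\to A_0\ot D\to N_0^\dagger\to Q$, whose middle arrow is induced by
$e$. Then the formula for $\pi(u\ot v)$ holds.

Let $i\colon M\to M'$ be a monomorphism in $\CC$ and let $f\colon X'\to X$ be
nuclear. Since $A_0$ is flat, Lemma~\ref{lem:tor} shows that
$M\ot f\ot A_0$ vanishes on the kernel of $i\ot X'\ot A_0$. Hence each
$M\ot a_n$ vanishes on the kernel of $i\ot M_n$, and $P$ is flat.

Now let $i\colon M\to M'$ be a monomorphism in $\CC_{A_0}$, and put
$T=(X\ot A_0)^\dagger$. Since $f$ is right nuclear, there is some
$c''\in\Gamma(X\ot D'')$ such that $(f\ot A_0)^\dagger$ factors as
\[T\xrightarrow{T\ot c''}T\ot X\ot D''\longrightarrow A_0\ot D''
\longrightarrow(X'\ot A_0)^\dagger,\]
where the second arrow is evaluation. Let $K$ be the kernel of $i\ot_{A_0}T$.
Evaluation $(M\ot_{A_0}T)\ot X\to M$ is natural in $M$ and $i$ is a
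monomorphism, so the induced map $K\ot X\to M$ is zero. Therefore
$M\ot_{A_0}(f\ot A_0)^\dagger$ vanishes on $K$. Each $b_n^\dagger$ factors
through a map $(f\ot A_0)^\dagger$. So $i\ot_{A_0}Q$ is a monomorphism.
\end{proof}

\begin{thm}\label{thm:existence}
Every nuclear category contains a splitting algebra.
\end{thm}

\begin{proof}
Choose a set of composites
$Y_\alpha\xrightarrow{g_\alpha}Z_\alpha\xrightarrow{h_\alpha}G$ of nuclear
morphisms whose images have sum $G$. Write
$h_\alpha=(G\ot e_\alpha)(c_\alpha\ot Z_\alpha)$ with
$c_\alpha\in\Gamma(G\ot D_\alpha)$. Apply Lemma~\ref{lem:pairing} to each
$(g_\alpha,e_\alpha)$. Let $P$ and $Q$ be the direct sums of the resulting
modules, and let $\pi\colon Q\ot P\to A_0$ be the orthogonal sum of the
pairings.

The $2\times2$ matrices of objects of $\CC$ form a Grothendieck monoidal
category under matrix multiplication. An algebra in this category is
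admissible if and only if its four entries are flat and its two diagonal
entries are admissible. Consider the algebras
\[\begin{pmatrix}A_0&Q\\P&\one\oplus(P\ot_{A_0}Q)\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\one&\one\\\one&\one\end{pmatrix}.\]
The first is the algebra of the Morita context defined by $\pi$, with a unit
adjoined in the lower corner. The second has matrix units $E_{ij}$. Both are
admissible: $P$ is flat, and so are $Q$ and $P\ot_{A_0}Q$, because
$-\ot_{A_0}Q$ is exact and $A_0$ and $P$ are flat.

By Lemma~\ref{lem:free}(2) their coproduct is admissible. Let $A$ be its upper
left entry. This is an admissible algebra in $\CC$ with an algebra map
$A_0\to A$. Multiplying on the left by $E_{12}$ gives $P\to A$, and
multiplying on the right by $E_{21}$ gives $Q\to A$. Since
$E_{21}E_{12}=E_{22}$, the product map $Q\ot P\to A$ is induced by $\pi$. We
thus obtain $u_\alpha\colon D_\alpha\to A$ and $v_\alpha\colon Y_\alpha\to A$
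whose product is $\eta\,e_\alpha(D_\alpha\ot g_\alpha)$.

The morphism $v_\alpha$ and the element
$(G\ot u_\alpha)c_\alpha\in\Gamma(G\ot A)$ define right module maps
\[Y_\alpha\ot A\to A\to G\ot A\]
with composite $h_\alpha g_\alpha\ot A$. So the generator $G\ot A$ of $\CC_A$
is a quotient of a direct sum of copies of $A$, and $\Gamma$ is faithful on
$\CC_A$. It is exact by Lemma~\ref{lem:A0}, and it preserves direct sums by
(N1).
\end{proof}

\subsection{The Ehresmann algebroid of a splitting algebra}

For an algebra $A$ we define two functors from $\CC$ to $\Vect$,
\[U_A=\Gamma(-\ot A),\qquad U'_A=\Gamma(A\ot-).\]
They are lax monoidal, with unit $\eta$ and products
\[(x\ot a)(y\ot a')=x\ot y\ot a'a,\qquad
(a\ot x)(a'\ot y)=a'a\ot x\ot y .\]
With $N=\Gamma A$, the space $U_AX$ is an $\NN$-bimodule by
$\bar n(x\ot a)\bar n'=x\ot n'an$. If $A$ is splitting, then $U_A$ is
faithfully exact and cocontinuous. The same holds for $U'_{A'}$ if $A'$ is a
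splitting algebra of $\CC^\rev$, and such an $A'$ exists by
Theorem~\ref{thm:existence}.

\begin{lem}
Let $A$ be a splitting algebra. For $X\in\CC$, $M\in\CC_A$ and
$W\in{}_A\CC_A$ the following maps are bijective:
\begin{align}
\Gamma M\ot_N\Gamma W&\to\Gamma(M\ot_AW),&m\ot w&\mapsto m\ot w,\label{eq:K1}\\
U_AX\ot_\NN\Gamma M&\to\Gamma(X\ot M),&(x\ot a)\ot m&\mapsto x\ot ma.\label{eq:K2}
\end{align}
In particular $U_A$ is a strong monoidal functor to $\NN$-bimodules.
\end{lem}

\begin{proof}
All four spaces are cocontinuous functors of $M$, and both maps are bijective
for the generator $M=A$. For the last assertion take $M=Y\ot A$ in
\eqref{eq:K2}.
\end{proof}

For $y\in U_AY$ put $\hat y=(\ev_Y\ot A)(Y^\vee\ot y)\colon Y^\vee\to A$. For
$c\in\Gamma(X\ot Y^\vee)$ we then have
\begin{equation}\label{eq:hat}
U_A(g_c)(y)=(X\ot\hat y)c .
\end{equation}

\begin{lem}\label{lem:recover}
Let $A$ be a splitting algebra.
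\begin{enumerate}
\item The maps $\hat y$ induce an isomorphism
$\colim_{(Y,y)}Y^\vee\cong A$, where $y\in U_AY$.
\item For every algebra $E$, the assignment $\phi\mapsto\Gamma(-\ot\phi)$ is a
bijection from algebra maps $A\to E$ to monoidal natural transformations
$U_A\to U_E$.
\end{enumerate}
\end{lem}

\begin{proof}
By (N2), each pair $(Y,y)$ receives a nuclear morphism
$g_{c'}\colon(Y',y')\to(Y,y)$.

(1) Fix $X$ and consider the maps $\Gamma(X\ot Y^\vee)\to\Hom(Y,X)$,
$c\mapsto g_c$. In the other direction we have
\[\Hom(Y,X)\to\Gamma(X\ot Y'^\vee),\qquad f\mapsto(f\ot Y'^\vee)c'.\]
The two composites are the transition maps along $g_{c'}$, by
\eqref{eq:transpose} and the definition of $g_c$. So the two systems have the
same colimit. By (N1), \eqref{eq:yoneda} and \eqref{eq:hat}, this says that
$\colim Y^\vee\to A$ becomes an isomorphism under $\Gamma(X\ot-)$. If $X$ is a
splitting algebra of $\CC^\rev$, this functor reflects isomorphisms.

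(2) Algebra maps clearly give monoidal transformations. Let
$\theta\colon U_A\to U_E$ be a monoidal transformation. By (1) there is a
unique $\phi\colon A\to E$ with $\phi\hat y=\widehat{\theta y}$ for all
$(Y,y)$, and any morphism inducing $\theta$ has this property. By
\eqref{eq:hat},
\[(Y\ot\phi)y=(Y\ot\phi\hat y')c'=(Y\ot\widehat{\theta y'})c'
=U_E(g_{c'})(\theta y')=\theta y .\]
So $\phi$ induces $\theta$, and in particular it is unital. For $x\in U_AX$
and $y\in U_AY$, the product $m_A(\hat y\ot\hat x)\colon Y^\vee\ot X^\vee\to A$
is obtained from $xy\in\Gamma(X\ot Y\ot A)$ by contraction with $\ev_X$ and
$\ev_Y$. Since $\theta(xy)=\theta(x)\theta(y)$, we get
$\phi\, m_A(\hat y\ot\hat x)=m_E(\phi\hat y\ot\phi\hat x)$. The maps
$\hat y\ot\hat x$ are jointly epimorphic by (1), so $\phi$ is multiplicative.
\end{proof}

\begin{thm}\label{thm:ehresmann}
Let $A$ be a splitting algebra in a nuclear category $\CC$, and let
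$N=\Gamma A$. Then $L(A)=\Gamma(A\ot A)$ is a flat Hopf algebroid over $N$
with
\begin{gather*}
(p\ot q)(p'\ot q')=pp'\ot q'q,\qquad s(n)=n\ot1,\qquad t(n)=1\ot n,\\
\Delta(p\ot q)=p\ot1\ot q,\qquad\varepsilon(p\ot q)=pq.
\end{gather*}
Here $L(A)\di L(A)$ is identified with $\Gamma(A\ot A\ot A)$ by
\eqref{eq:K1}. The functor $U_A$ lifts to a monoidal equivalence
$\CC\to\CM^{L(A)}$, which sends $A$ to the regular comodule algebra.
\end{thm}

\begin{proof}
Write $\CL=L(A)$ and $U=U_A$. On ${}_A\CC_A$ the functor $\Gamma$ is
faithfully exact, cocontinuous, and represented by $A\ot A$. Thus it is an
equivalence ${}_A\CC_A\to{}_\CL\CM$, where $p\ot q$ acts by $w\mapsto pwq$.
By \eqref{eq:K1}, the tensor product over $A$ corresponds to a monoidal
structure on ${}_\CL\CM$ which lifts that of ${}_N\CM_N$. By
\cite[Thm.~5.1]{S98}, such a lifting makes the $N^e$-ring $\CL$ a left
bialgebroid, with $\Delta(h)=h\cdot(1\ot1)$ and $\varepsilon(h)=h\cdot1$.
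These are the stated formulas.

Next we check the Hopf conditions. For $h=p\ot q$ and $h'=p'\ot q'$ we have
\[\lambda(h\ot h')=p\ot p'\ot q'q,\qquad\mu(h\ot h')=pp'\ot q'\ot q.\]
So $\lambda$ is \eqref{eq:K2} for $X=A$ and $M=A\ot A$. Since $U$ is
cocontinuous, $\mu$ is the image under $U$ of the action map
\[\kappa\colon A\ot_N\Gamma W\to W,\qquad W=A\ot A.\]
Let $A'$ be a splitting algebra of $\CC^\rev$. Then $U'_{A'}(\kappa)$ is the
map $\Gamma(A'\ot A)\ot_N\Gamma W\to\Gamma(A'\ot W)$, which is \eqref{eq:K1}
for $M=A'\ot A$. As $U'_{A'}$ reflects isomorphisms, $\kappa$ and $\mu$ are
isomorphisms.

For a right $N$-module $V$ we have $V\di\CL\cong U(V\ot_NA)$. This is exact in
$V$, because $-\ot_NA$ is an equivalence onto $\CC_A$. So $\CL$ is flat as a
left $N$-module.

As a left $\NN$-module, $\CL=UA=\colim U(Y^\vee)$ by
Lemma~\ref{lem:recover}(1). By (N2) and \eqref{eq:transpose}, each $Y^\vee$ in
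this system is the source of a left nuclear transition map. The strong
monoidal functor $U$ sends a left nuclear morphism to a map of the form
$z\mapsto\sum_{j=1}^re(z\ot d_j)x_j$, which factors through the free left
module $\NN^r$. Hence $\operatorname{Tor}_1^{\NN}(-,\CL)=0$, and $\CL$ is
flat as a left $\NN$-module.

The functor $-\ot A\colon\CC\to\CC_A$ is a faithfully exact left adjoint, so
it is comonadic by Beck's theorem. Its comonad is $-\ot_A(A\ot A)$. Under
$\CC_A\simeq\CM_N$ and \eqref{eq:K1} this becomes the comonad of the coring
$\CL$. So $U$ lifts to an equivalence $\CC\to\CM^\CL$, with coaction
\[UX\to UX\di\CL\cong\Gamma(X\ot A\ot A),\qquad x\ot a\mapsto x\ot1\ot a.\]
This coaction sends $u\bar n$ to $u_{(0)}\ot u_{(1)}t(n)$. Therefore the
bimodule structure of $UX$ is the one determined by the coaction. Also $U\one$
is the unit comodule and $UA$ is the regular one.

It remains to see that the product $UX\ot_\NN UY\to U(X\ot Y)$ is colinear.
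Let $u=x\ot a$, and write $u_{(0)}=x_0\ot a_0$ and $u_{(1)}=p\ot q$. Then
$x_0\ot a_0p\ot q=x\ot1\ot a$, with summation understood. Use the analogous
notation for $u'=y\ot a'$. The element $u_{(0)}u'_{(0)}\ot u_{(1)}u'_{(1)}$
corresponds to
\[x_0\ot y_0\ot a_0'a_0pp'\ot q'q
=x\ot y_0\ot a_0'p'\ot q'a
=x\ot y\ot1\ot a'a,\]
and this is the coaction applied to $uu'$.
\end{proof}

Theorems~\ref{thm:finiteness}, \ref{thm:existence} and \ref{thm:ehresmann}
together give our first main result.

\begin{thm}\label{thm:main}
A Grothendieck monoidal category is monoidally equivalent to the category of
comodules over a flat Hopf algebroid if and only if it is nuclear.\qed
\end{thm}

\section{Antipodes up to biGalois equivalence}\label{sec:antipodes}

\subsection{Two-sided splitting algebras}

We call an algebra \emph{two-sided} if it is a splitting algebra both in $\CC$
and in $\CC^\rev$. In this subsection $\CH$ is a flat Hopf algebroid over $B$
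and $\CC=\CM^\CH$. We denote the lax monoidal forgetful functor by
$\omega\colon\CC\to\Vect$. Let $\CH^\op$ be the algebra in $\CC$ obtained by
reversing the regular left comodule algebra.

\begin{lem}\label{lem:regular}
\begin{enumerate}
\item $\CH$ is a splitting algebra of $\CC$, and $\CH^\op$ is a splitting
algebra of $\CC^\rev$. There are monoidal isomorphisms
$U_\CH\cong\omega\cong U'_{\CH^\op}$.
\item For $X\in\CC$, the functor $X\ot-$ (resp.\ $-\ot X$) is faithfully exact
on $\CC$ if and only if $X$ is faithfully flat as a right (resp.\ left)
$\BB$-module.
\end{enumerate}
\end{lem}

\begin{proof}
The algebra $\CH$ is splitting by flatness and
Proposition~\ref{prop:known}(3). The map $\psi$ is an isomorphism from
$X\ot_\BB\CH$ to the cofree comodule $X\di\CH$, whose coinvariants are
$X\ot1$. So $x\mapsto x_{[0]}\ot x_{[-1]}$ is an isomorphism
$\omega\to U_\CH$. It is monoidal because reversal reverses tensor products.
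In particular it respects the $\BB$-bimodule structures.

Now \eqref{eq:K2} reads $X\ot_\BB\Gamma M\cong\Gamma(X\ot M)$ for
$M\in\CC_\CH$, and $\Gamma$ is an equivalence from $\CC_\CH$ to left
$\BB$-modules. This gives the nontrivial implication in (2) for $X\ot-$. The
remaining statements follow by applying these to $\CH^\cop$, whose right
comodules form $\CC^\rev$ by reversal.
\end{proof}

\begin{lem}\label{lem:bigalois}
If $A\in\CC$ is two-sided, then $A\in\BiGal(L(A),\CH)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:regular}(2), $A$ is faithfully flat over $\BB$ on both
sides. It is faithfully flat over $N=\Gamma A$ on both sides because $-\ot_NA$
and $A\ot_N-$ are equivalences onto $\CC_A$ and ${}_A\CC$. The second
equivalence gives the middle isomorphism in
\[A\ot_NA\cong A\ot_N\Gamma(A\ot\CH)\cong A\ot_\BB\CH
\xrightarrow{\psi}A\di\CH .\]
The composite sends $p\ot q$ to
$\psi(pq_{[0]}\ot q_{[-1]})=p_{(0)}q\ot p_{(1)}$. So
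Proposition~\ref{prop:known}(4) applies.

By definition $L(A,\CH)$ and $L(A)$ are the same $N^e$-ring and have the same
counit. The coproduct of \cite[Cor.~4.7]{HS} inserts the translation map
between $p$ and $q$. Multiplying its two middle factors gives $p\ot1\ot q$, so
the coproducts agree as well.
\end{proof}

\begin{prop}\label{prop:twosided}
The following are equivalent:
\begin{enumerate}
\item $\CH$ is right faithfully flat;
\item the algebras $\CH$ and $\CH^\op$ are two-sided;
\item $\CM^\CH$ contains a two-sided algebra.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (1). Then $\CH\ot_\BB-$ is faithfully exact, so $\CH$ is two-sided by
Proposition~\ref{prop:known}(3). The same argument for $\CH^\cop$ shows that
$\CH^\op$ is two-sided. Clearly (2) implies (3).

Let $A$ be two-sided and put $N=\Gamma A$. Then $U'_A$ is faithfully exact and
cocontinuous, and $U'_A\CH=U_\CH A\cong A$. For a left $B$-module $V$ we get
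$U'_A(\CH\ot_BV)\cong A\di V$. For $X\in\CC$, the isomorphism \eqref{eq:K2} in
$\CC^\rev$ gives $U'_A(\CH\ot X)\cong U'_AX\ot_NA$. We saw in the proof of
Lemma~\ref{lem:bigalois} that $A$ is faithfully flat as a left module over
$\BB$ and over $N$. So $\CH\ot_B-$ is faithfully exact on $B$-modules, and
$\CH\ot-$ is faithfully exact on $\CC$. With Lemma~\ref{lem:regular}(2) this
proves (1).
\end{proof}

\subsection{Construction of antipodes}

Let $\CC$ again be any nuclear category. One would like to define an antipode
on $\Gamma(A\ot A)$ by exchanging the two factors. The next result identifies
the structure that makes this possible.

\begin{prop}\label{prop:flip}
Let $A$ be a splitting algebra and $r\colon U_A\to U'_A$ a monoidal natural
isomorphism. Then $S=r_A^{-1}$ is a bijective antipode of $L(A)$.
\end{prop}

\begin{proof}
Write $U=U_A$ and $U'=U'_A$. As algebras, $UA=L(A)$ and $U'A=L(A)^\op$. Since
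$r$ is monoidal, $S$ is an anti-automorphism. Naturality along
$n\colon\one\to A$ gives $r_A(n\ot1)=1\ot n$, so $S\circ t=s$.

For $h=p\ot q\in L(A)$ define morphisms $\ell_h,\rho_h\colon A\to A\ot A$ by
\[\ell_h(a)=p\ot qa,\qquad\rho_h(a)=ap\ot q.\]
Under the identification $L(A)\di L(A)=\Gamma(A\ot A\ot A)$ we have
\begin{gather*}
h\ot h'=U(\ell_h)(h')=U'(\rho_{h'})(h),\\
h'_{(1)}\ot h'_{(2)}h=U'(\ell_h)(h'),\qquad
h'_{(1)}h\ot h'_{(2)}=U(\rho_h)(h').
\end{gather*}
Indeed, for $h'=p'\ot q'$ these three elements are $p\ot qp'\ot q'$,
$p'\ot p\ot qq'$ and $p'p\ot q\ot q'$. Moreover
$\Delta(h)=U(A\ot\eta)(h)=U'(\eta\ot A)(h)$.

By naturality of $r$, the left hand side of \eqref{eq:S1} is
\begin{align*}
U'(\ell_{h_{(1)}})(r_Ah_{(2)})
&=r_{A\ot A}\bigl(U(\ell_{h_{(1)}})(h_{(2)})\bigr)
=r_{A\ot A}\bigl(U(A\ot\eta)(h)\bigr)\\
&=U'(A\ot\eta)(r_Ah)=S^{-1}(h)\ot1.
\end{align*}
Similarly, the left hand side of \eqref{eq:S2} is
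\begin{align*}
U(\rho_{h_{(2)}})(r_A^{-1}h_{(1)})
&=r_{A\ot A}^{-1}\bigl(U'(\rho_{h_{(2)}})(h_{(1)})\bigr)
=r_{A\ot A}^{-1}\bigl(U'(\eta\ot A)(h)\bigr)\\
&=U(\eta\ot A)(r_A^{-1}h)=1\ot S(h).\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:fixed}
Every two-sided algebra $E$ is a subalgebra of a two-sided algebra $A$ for
which $U_A$ and $U'_A$ are monoidally isomorphic.
\end{prop}

\begin{proof}
Let $\CS$ be the category of two-sided algebras and algebra maps. By
Lemma~\ref{lem:recover}(2) for $\CC$ and for $\CC^\rev$, both $T\mapsto U_T$
and $T\mapsto U'_T$ are fully faithful functors from $\CS$ to the lax monoidal
functors $\CC\to\Vect$.

They have the same essential image. To see this, let $T\in\CS$ and put
$\CL=L(T)$. Theorem~\ref{thm:ehresmann} identifies $\CC$ with $\CM^\CL$, and
$U_T$ with the forgetful functor. Then $U_T\cong U'_{\CL^\op}$ by
Lemma~\ref{lem:regular}(1), and $\CL^\op\in\CS$ by
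Proposition~\ref{prop:twosided}. The other inclusion is the same statement for
$\CC^\rev$. Hence there is an autoequivalence $\nu$ of $\CS$ with monoidal
isomorphisms $U_T\cong U'_{\nu T}$.

Choose $E_n\in\CS$ for $n\in\mathbb Z$ with $E_0=E$ and
$\nu E_n\cong E_{n+1}$. Let $A$ be the coproduct of the algebras $E_n$. By
Lemma~\ref{lem:free}(2) it contains $E$, and it is admissible both in $\CC$
and in $\CC^\rev$. By Remark~\ref{rem:under} it belongs to $\CS$. So $A$ is
also the coproduct in $\CS$, and the equivalence $\nu$ preserves it:
\[\nu A\cong\coprod_{n\in\mathbb Z}\nu E_n
\cong\coprod_{n\in\mathbb Z}E_{n+1}\cong A .\]
Therefore $U_A\cong U'_{\nu A}\cong U'_A$.
\end{proof}

\begin{thm}\label{thm:antipode}
For a flat Hopf algebroid $\CH$ the following are equivalent:
\begin{enumerate}
\item $\CH$ is right faithfully flat;
\item $\BiGal(\CL,\CH)$ is nonempty for some flat Hopf algebroid $\CL$ with a
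bijective antipode;
\item $\CM^\CH$ is monoidally equivalent to $\CM^\CL$ for some flat Hopf
algebroid $\CL$ with a bijective antipode.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). The category $\CM^\CH$ is nuclear by
Theorem~\ref{thm:finiteness}, and the algebra $\CH$ is two-sided by
Proposition~\ref{prop:twosided}. Let $A\supset\CH$ be given by
Proposition~\ref{prop:fixed}. Then $\CL=L(A)$ is a flat Hopf algebroid, and it
has a bijective antipode by Proposition~\ref{prop:flip}. It satisfies (2) by
Lemma~\ref{lem:bigalois}, and (3) by Theorem~\ref{thm:ehresmann}.

A bialgebroid having a Galois extension which is faithfully flat on both sides
over the base and over the coinvariants is right faithfully flat
\cite[Lemma~3.21]{HS}. So (2) implies (1).

Assume (3). Then $\CL$ is right faithfully flat, so $\CM^\CL$ contains a
two-sided algebra. Hence so does $\CM^\CH$, and (1) follows from
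Proposition~\ref{prop:twosided}.
\end{proof}

\begin{rem}
The uniqueness in Proposition~\ref{prop:known}(4) gives $L(\CH)\cong\CH$. By
flatness, the inclusion $\CH\subset A$ induces an injection $L(\CH)\to L(A)$.
It is compatible with all the structure maps in Theorem~\ref{thm:ehresmann},
over the inclusion $B\subset\Gamma A$ of base algebras. So an antipode can be
obtained by enlarging $\CH$ and its base, without changing the monoidal
category of comodules.
\end{rem}

\section{Applications and examples}\label{sec:examples}

\subsection{Exact and braided tensor products}

\begin{cor}\label{cor:exact}
Let $\CC$ be a nuclear category which is braided, or whose tensor product is
exact. Then $\CC$ is monoidally equivalent to the category of comodules over a
right faithfully flat Hopf algebroid with bijective antipode.
\end{cor}

\begin{proof}
In both cases an algebra is admissible in $\CC$ if and only if it is
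admissible in $\CC^\rev$. Take a splitting algebra in each of the two
categories. Their coproduct is two-sided by Lemma~\ref{lem:free} and
Remark~\ref{rem:under}. Now apply Propositions~\ref{prop:fixed} and
\ref{prop:flip} and Theorem~\ref{thm:ehresmann}.
\end{proof}

This applies to the ind-completion of any essentially small rigid abelian
monoidal category. No pivotal structure and no finiteness of length or of
morphism spaces is required.

\subsection{Examples}

\subsubsection{Sheaves on a compact space}\label{sec:sheaves}

Let $\CC$ be the category of sheaves of vector spaces on a compact Hausdorff
space $T$. Global sections commute with filtered colimits, so (N1) holds. For
a locally closed subset $V$, let $k_V$ be the constant sheaf on $V$ extended
by zero. If $V$ and $W$ are open and $\overline V\subset W$, then
$k_V\to k_W$ is nuclear: take $D=k_{\overline V}$ with
\[c\colon k_T\to k_{\overline V}=k_W\ot D,\qquad
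e\colon D\ot k_V=k_V\to k_T.\]
The sheaves $k_W$ generate $\CC$, and each is the union of such $k_V$. So
$\CC$ is nuclear, and Corollary~\ref{cor:exact} applies.

Now let $T=[0,1]$ and $X=k_{(0,1)}$. A nonzero subobject of $X$ has the form
$k_W$ with $W$ open and not closed. It is the directed union of its proper
subobjects $k_V$ with $\overline V\subset W$. Thus, for every flat Hopf
algebroid with comodule category $\CC$, the comodule $X$ has no nonzero
subcomodule which is finitely generated over the base. Objects with duals are
finitely presented by (N1), so none of them has a nonzero morphism to $X$. In
particular, (N2) cannot be replaced in Theorem~\ref{thm:main} by generation by
objects with duals, even in the presence of a bijective antipode.

\subsubsection{Differential operators}

Let $X$ be a smooth affine variety in characteristic zero. Its algebra of
differential operators $\mathcal D(X)$ is a right faithfully flat Hopf
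algebroid over $\mathcal O(X)$. A bijective antipode would make
$\mathcal O(X)$ a right $\mathcal D(X)$-module on which functions act by
multiplication, see \cite{KP,KR}. This is impossible if the canonical bundle
has no flat connection. Theorem~\ref{thm:antipode} shows that $\mathcal D(X)$
is nevertheless always biGalois equivalent to a Hopf algebroid with bijective
antipode.

\subsubsection{Bimodules over a finite dimensional algebra}

Let $R$ be a finite dimensional algebra and $\CC={}_R\CM_R$. The unit is
finitely presented and the generator $R\ot_kR$ has both duals, so $\CC$ is
nuclear. Consider $A=\End_k(R)\cong R\ot_kR^*$, an $R$-ring through left
multiplication. The functor $-\ot_RA$ is faithfully exact. Morita theory
identifies $\CC_A$ with ${}_R\CM$ and sends $A$ to $R$. So $A$ is a splitting
algebra, and $L(A)$ is a flat Hopf algebroid.

However, $A\ot_R-$ is exact only if $R^*$ is flat, that is, only if $R$ is
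self-injective. Take for $R$ the upper triangular $2\times2$ matrices. Then
$A$ is not two-sided, and by Proposition~\ref{prop:twosided} $L(A)$ is not
right faithfully flat. By Theorem~\ref{thm:antipode}, no flat Hopf algebroid
with this comodule category has a bijective antipode. So the conditions of
that theorem are not automatic.

\end{document}
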